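\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Polynomial Lower Bounds for the Beame--Luby\\ Permutation Algorithm on Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to compute a maximal independent set in parallel is to order the vertices at random, accept every vertex which is not last in any edge, and repeat on what remains. On graphs, this is Luby's permutation algorithm, and it takes $O(\log n)$ rounds. In 1990, Beame and Luby extended it to hypergraphs and conjectured that the number of rounds stays polylogarithmic in the input size.

We disprove this conjecture. It fails already when edges have at most three vertices: there are such hypergraphs on which the algorithm takes $n^{\Omega(1)}$ rounds with high probability. Moreover, for every $\varepsilon>0$, we give explicit hypergraphs of constant rank, and hence of polynomial size, on which it takes $\Omega(n^{1/2-\varepsilon})$ rounds. The rank in the first result and the exponent $1/2$ in the second are best possible. The proofs resemble a charging argument from the analysis of relaxed schedulers, in which out-of-order execution does harm only when it coincides with a dependency.
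\end{abstract}

\section{Introduction}

Many greedy algorithms can be parallelized by giving their tasks random priorities, and executing together all tasks which do not have to wait for a task of higher priority. The best-known example is the maximal independent set (MIS) problem. In each round of Luby's permutation algorithm~\cite{Luby}, the vertices of a graph are ordered at random, and those which precede all their neighbors join the independent set. These vertices and their neighbors are removed, and after $O(\log n)$ rounds in expectation nothing is left.

The same problem can be posed for a \emph{hypergraph} with $n$ vertices and $m$ edges, where a set is independent if it contains no edge. Its parallel complexity was raised by Karp and Ramachandran~\cite{KR}, and Beame and Luby~\cite{BL} proposed two algorithms for it. The first marks all vertices with a common probability, tuned to the degrees of the hypergraph. It takes polylogarithmic time when the \emph{rank}, that is, the largest edge size, is constant~\cite{BL,Kelsen}.

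The second is the \emph{permutation algorithm}, which needs no tuning. In each round it draws a random order, and accepts every vertex which is not last in any edge. Beame and Luby conjectured that it finishes in $\mathrm{polylog}(m+n)$ rounds on every hypergraph. The conjecture is recorded as open in~\cite{BGHS,KNPR}.

We show that the conjecture is false. For every $\varepsilon>0$, there are explicit hypergraphs of rank $O(1/\varepsilon^2)$ on which the permutation algorithm takes $\Omega(n^{1/2-\varepsilon})$ rounds (Theorem~\ref{thm:main}). An argument of Karp, Upfal and Wigderson~\cite{KUW} gives an upper bound of $O(\sqrt n)$ expected rounds on all inputs, so the exponent cannot be improved. We also show that rank three suffices for a polynomial lower bound (Theorem~\ref{thm:three}). Thus the worst case jumps from logarithmic to polynomial between ranks two and three.

Our argument resembles the analysis of relaxed schedulers by Alistarh, Koval and Nadiradze~\cite{AKN}. Such a scheduler often returns tasks out of order. However, an inversion wastes a step only if the inverted tasks also depend on each other. Since the instance determines the dependencies and the scheduler determines the inversions, their probabilities can be multiplied, and the total harm is small.

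Here, a similar effect protects a \emph{slow} execution. Our hypergraphs consist of $T$ stages, and stage $t$ is meant to be executed in round $t$. The algorithm acts as a relaxed scheduler for this sequence, since in every round it accepts some vertices of later stages. We arrange the edges so that these inversions matter only when several of them fall on the same small set, and show that such coincidences are rare.

More precisely, a stage is made of small \emph{blocks} of vertices. During round $t$, the edges of stage $t$ hold back almost all vertices of stages $t+2,t+3,\ldots$. In each block of stage $t+1$, they hold back only the last vertex. Every such block therefore shrinks to a single vertex, whether or not it had lost vertices before. This erases the effect of earlier inversions, and stage $t+1$ takes over at full strength. Since errors do not accumulate, all stages can have the same size.

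\paragraph{Related Work.}
Karp, Upfal and Wigderson~\cite{KUW} gave an $O(\sqrt n)$-round algorithm for general independence systems. For the marking algorithm, Kelsen~\cite{Kelsen} extended the rank-three analysis of~\cite{BL} to every constant rank, and Bercea, Goyal, Harris and Srinivasan~\cite{BGHS} extended it to slowly growing rank. Harris~\cite{Harris} obtained time $(\log n)^{2^{r+3}+O(1)}$ for rank $r$, also deterministically. Our instances therefore separate the two algorithms of Beame and Luby. These analyses rely on \emph{collapse}: a set which lies in many edges soon becomes an edge itself, making those edges redundant. Collapse is the main effect our constructions have to avoid.

The closest work concerns the permutation algorithm itself. Shachnai and Srinivasan~\cite{SS} bounded from below the size of the independent set found in one round, and Windsor~\cite{Windsor} gave a further partial analysis. We are not aware of an earlier superpolylogarithmic lower bound. A different process keeps a single random order for the whole execution; on graphs, it was analyzed in~\cite{BFS,FN}. Our proofs use the fact that the order is redrawn, and do not apply to that process.

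There are two main differences from~\cite{AKN}. First, their scheduler satisfies rank and fairness bounds by assumption, whereas here the instance has to limit the inversions by means of its own edges. Second, they charge wasted steps to coincidences in order to show that an execution is efficient, whereas we charge departures from a prescribed execution in order to show that it is long.

\section{The Permutation Algorithm: The Scheduling Model}

Let $H=(V,E)$ be a hypergraph with nonempty edges. Given an independent set $I$, a vertex $v\notin I$ is \emph{dead} if $I\cup\{v\}$ contains an edge. A dead vertex stays dead as $I$ grows.

We generate the order of round $t$ from independent \emph{labels} $\ell_t(v)$, uniform in $[0,1]$. It is convenient to draw them in advance for all vertices and rounds. They are almost surely distinct, and the words \emph{first} and \emph{last} refer to the labels of the current round. Algorithm~\ref{alg:perm} gives the pseudocode.

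\begin{algorithm}[ht]
\caption{The permutation algorithm.}
\label{alg:perm}
\KwData{Hypergraph $H=(V,E)$.}
$I\gets\emptyset$, $V'\gets V$, $E'\gets E$\;
$CleanUp()$\;
\For{$t=1,2,\ldots$, as long as $V'\neq\emptyset$}{
  $S\gets\{v\in V' : v \text{ is not last, under } \ell_t, \text{ in any edge of } E'\}$\;
  $I\gets I\cup S$, $V'\gets V'\setminus S$, $E'\gets\{e\setminus S: e\in E'\}$\;
  $CleanUp()$\;
}
\end{algorithm}

For every singleton $\{v\}\in E'$, the procedure $CleanUp$ deletes $v$ and all edges containing it. It also deletes every edge which properly contains another edge. All our results hold whether or not this last step is performed.

We write $I_t$ for the set $I$ at the start of round $t$, and say that the vertices of $S$ are \emph{selected}. Since every edge of $E'$ keeps its last vertex, induction shows that the following holds between rounds. The set $I$ is independent, and $V'$ consists of the vertices which are neither in $I$ nor dead. Each member of $E'$ equals $e\setminus I$ for some $e\in E$ without dead vertices. Conversely, for each such $e$, the set $e\setminus I$ contains a member of $E'$.

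\paragraph{Blocking and Progress Properties.}
Our lower bounds rest on two properties, stated in terms of the original edges.

\begin{lemma}
For every round $t$ and vertex $v\notin I_t$, the following hold.
\begin{enumerate}
\item \emph{Blocking:} Suppose that $I_t\cup U$ is independent, $I_t\cup U\cup\{v\}$ is not, and all vertices of $U\setminus I_t$ have smaller labels than $v$. Then $v$ is not selected.
\item \emph{Progress:} Suppose that each $e\in E$ containing $v$ has another vertex which either is dead, or lies outside $I_t$ and has a larger label than $v$. Then $v$ is selected.
\end{enumerate}
\end{lemma}

\begin{proof}
For Blocking, we may assume that $v$ is not dead. Then an edge inside $I_t\cup U\cup\{v\}$ has no dead vertex, so $(U\setminus I_t)\cup\{v\}$ contains a member of $E'$. This member contains $v$, because $I_t\cup U$ is independent, and $v$ is last in it.

For Progress, no edge lies inside $I_t\cup\{v\}$, so $v\in V'$. A member of $E'$ containing $v$ comes from an edge without dead vertices, so it contains a vertex with a larger label.
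\end{proof}

\section{Hypergraphs of Constant Rank}\label{sec:constant}

\subsection{General Definitions}

Fix an integer $a\ge1$ and let $k=2a+5$. For an integer $q\ge 2k$, set
\[
T=q^a,\qquad b=Tq^2,\qquad \beta=\frac1{Tq}.
\]
The vertices are partitioned into \emph{stages} $1,\ldots,T$, and each stage is partitioned into \emph{blocks}. A block has one vertex in stage $1$, and $k$ vertices in every other stage. Each stage has two kinds of blocks:
\begin{enumerate}
\item $kqb$ \emph{guards}, arranged in $k$ \emph{rows}. Each row consists of $q$ \emph{bundles}, numbered $1,\ldots,q$, with $b$ guards each.
\item $q^2b$ \emph{sweepers}.
\end{enumerate}
There are at most $2Tq^2b=2q^{k-1}$ blocks in total. Hence $n=\Theta(q^{2a+4})$ and $n\le 2kq^{k-1}\le q^k$.

A \emph{key} of stage $t$ is a union of $k$ guards of that stage, one from each row. Its \emph{address} is the word in $\{1,\ldots,q\}^k$ which lists their bundles. The \emph{targets} of stage $t$ are the blocks of stage $t+1$, together with the singletons $\{v\}$ for all $v$ in stages $t+2,\ldots,T$. A stage has at most $n\le q^k$ targets, so we can give them distinct addresses.

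\paragraph{Definition.}
The \emph{edges of stage $t$} are all sets $X\cup Y$, where $Y$ is a key of stage $t$, and $X$ is either a sweeper of stage $t$ or the target of stage $t$ with the same address as $Y$. The hypergraph $H_{a,q}$ consists of the edges of all stages. It has rank at most $k^2+k$, and so has polynomially many edges.

\medskip
Keys hold back targets, and sweepers remove a stage once it has been used. Addresses prevent collapse: a target which enters $I$ too soon makes only its own keys unusable. Note that an edge of stage $t$ contains no vertex of an earlier stage.

\subsection{Analysis}

We say that round $t$ is \emph{on schedule} if the following hold at its start:
\begin{enumerate}
\item[(a)] Each block of stage $t$ has exactly one vertex outside $I_t$, called its \emph{tip}.
\item[(b)] Each vertex of a later stage which lies in $I_t$ had label at most $\beta$ in the round in which it was selected.
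\item[(c)] For every $s<t$, each edge of stage $s$ contains a dead vertex of stage $s$.
\end{enumerate}
Round $1$ is on schedule. A round $t$ which is on schedule is \emph{favorable} if every bundle of stage $t$ has a tip with label at most $\beta$, and, in some row, all tips come after the first sweeper tip.

Call a vertex \emph{early} if its label is at most $\beta$ in one of the rounds $1,\ldots,T$. Let $\mathcal E$ be the event that no block of stages $2,\ldots,T$ consists entirely of early vertices.

\begin{lemma}\label{lem:prob}
We have $\Pr[\neg\mathcal E]\le 2/q$. Given any outcome of the first $t-1$ rounds for which round $t$ is on schedule, that round fails to be favorable with probability at most $kqe^{-q}+(k/q)^k$.
\end{lemma}

\begin{proof}
Vertices are early independently, each with probability at most $T\beta=1/q$. Summing over the blocks gives $\Pr[\neg\mathcal E]\le 2q^{k-1}q^{-k}$.

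The tips are determined by the first $t-1$ rounds, so their labels in round $t$ are independent and uniform. Each of the $kq$ bundles has all its tip labels above $\beta$ with probability $(1-\beta)^b\le e^{-q}$. If every row has a tip before the first sweeper tip, then the first $k$ tips all belong to guards. Guards make up at most a $k/q$ fraction of the blocks, so this has probability at most $(k/q)^k$.
\end{proof}

The next two lemmas are deterministic. In both, we assume that $\mathcal E$ holds and that round $t$ is on schedule and favorable. By (b) and $\mathcal E$, no block of a stage after $t$ lies inside $I_t$.

\begin{lemma}\label{lem:hold}
Let $X\not\subseteq I_t$ be a target of stage $t$, and let $v$ be the last vertex of $X\setminus I_t$. If $\ell_t(v)>\beta$, then $v$ is not selected in round $t$.
\end{lemma}

\begin{proof}
Choose a key $Y$ of stage $t$ which has the address of $X$ and whose tips have labels at most $\beta$. Let $U=Y\cup(X\setminus\{v\})$. All vertices of $U\setminus I_t$ precede $v$, and $U\cup\{v\}$ is an edge. By Blocking, it suffices to show that $I_t\cup U$ contains no edge.

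An edge of a stage $s<t$ has a dead vertex of stage $s$, which is in neither $I_t$ nor $U$. An edge of a stage after $t$ contains a whole block of that stage. No such block lies in $I_t\cup U$: none lies in $I_t$, and $X\setminus\{v\}$ is either empty or part of the block which contains $v$.

Finally, by (a), the only blocks of stage $t$ inside $I_t\cup U$ are the $k$ guards of $Y$. An edge of stage $t$ inside this set would thus have key $Y$ and contain no sweeper of stage $t$. The only such edge is $X\cup Y$, which contains $v$.
\end{proof}

\begin{lemma}\label{lem:step}
Round $t$ selects at least one vertex. If $t<T$, then round $t+1$ is on schedule.
\end{lemma}

\begin{proof}
Let $u_0$ be the first sweeper tip, and let $u_j$ be the first tip of row $j$. Since the round is favorable, the last of $u_0,\ldots,u_k$ is $u_i$ for some $i\ge1$. Consider $u_j$ with $j\neq i$. An edge containing it either belongs to an earlier stage, and has a dead vertex of that stage, or belongs to stage $t$, and has a tip of row $i$. Every tip of row $i$ comes after $u_j$, so $u_j$ is selected by Progress.

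Thus $I_{t+1}$ contains a sweeper of stage $t$ and a guard from every row except row $i$. As $I_{t+1}$ is independent, all tips of row $i$ are now dead. Every edge of stage $t$ contains one of them, which proves (c) for round $t+1$.

Condition (b) follows by applying Lemma~\ref{lem:hold} to the singleton targets.

For (a), let $B$ be a block of stage $t+1$, and let $v$ be the last vertex of $B\setminus I_t$. If $\ell_t(v)\le\beta$, then by (b) all of $B$ is early, contrary to $\mathcal E$. Hence $v$ is not selected, by Lemma~\ref{lem:hold}. Now let $u$ be any other vertex of $B\setminus I_t$. An edge of stage $t$ or $t+1$ which contains $u$ contains all of $B$, and in particular $v$. Every other edge containing $u$ has a dead vertex of an earlier stage. By Progress, $u$ is selected. Therefore $B\setminus I_{t+1}=\{v\}$.
\end{proof}

Together, these lemmas refute the conjecture.

\begin{theorem}\label{thm:main}
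Fix an integer $a\ge1$. The hypergraph $H_{a,q}$ has rank at most $(2a+5)(2a+6)$. With probability $1-O(1/q)$, the permutation algorithm takes at least
\[
T=\Omega\bigl(n^{\frac12-\frac1{a+2}}\bigr)
\]
rounds on it.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:prob}, the probability that $\mathcal E$ fails, or that some round $t\le T$ is on schedule but not favorable, is at most
\[
\frac2q+q^a\Bigl(kqe^{-q}+(k/q)^k\Bigr)=O(1/q).
\]
Outside this event, Lemma~\ref{lem:step} shows by induction that each of the first $T$ rounds selects a vertex. Finally, $T=q^a$ and $n=\Theta(q^{2a+4})$.
\end{proof}

\section{Upper Bound on the Number of Rounds}

To see that the exponent $1/2$ is optimal, we recall the argument of Karp, Upfal and Wigderson~\cite{KUW}, applied to Algorithm~\ref{alg:perm}. This section is included for completeness only.

\begin{claim}\label{clm:kuw}
If $N\ge4$ vertices remain at the start of a round, then with probability at least $1/2$ the round removes at least $s=\lfloor\sqrt N/2\rfloor$ of them.
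\end{claim}

\begin{proof}
Reveal the order on $V'$ one vertex at a time, and let $P$ be the revealed prefix. Stop when $|P|=s$, or when at least $s$ vertices of $V'$ are dead with respect to $I\cup P$. Until then, the next vertex is dead with probability at most $s/(N-s)$. So, with probability at least $1-s^2/(N-s)\ge1/2$, we stop with $I\cup P$ independent. In that case all of $P$ is selected, since an edge of $E'$ whose last vertex is in $P$ would lie inside $P$. Hence $s$ vertices are selected or $s$ vertices die.
\end{proof}

\begin{theorem}[after~\cite{KUW}]
On every hypergraph, the permutation algorithm takes $O(\sqrt n)$ rounds in expectation.
\end{theorem}

\begin{proof}
By Claim~\ref{clm:kuw}, going from $N$ remaining vertices to $N/2$ takes $O(\sqrt N)$ expected rounds. For bounded $N$, use the fact that the first vertex of $V'$ is always selected. These bounds form a geometric series.
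\end{proof}

\section{Analyzing Hypergraphs of Rank Three}

\paragraph{Preliminaries.}
An edge of size three has no room for a key made of blocks. We therefore use single vertices as guards, and tolerate the loss of a small fraction of them. Such guards must be held back more strongly than the vertices they protect. This is done by two-vertex blocks called shields, which are in turn removed by sweepers. Edges are chosen at random, independently of the labels, so that we can multiply dependency and inversion probabilities as in~\cite{AKN}.

The notation of this section is separate from that of Section~\ref{sec:constant}. Let $T$ be a large integer, and set
\[
L=T^6,\qquad \gamma=L^{-15},\qquad \alpha=L^{-14},\qquad \beta=L^{-12},\qquad \delta=L^{-8}.
\]
Each stage $t=1,\ldots,T$ consists of the following disjoint objects:
\begin{enumerate}
\item $L^{14}$ \emph{guards} and $L^{14}$ \emph{anchors}. These are individual vertices, called \emph{singles}.
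\item $L^{15}$ \emph{shields} and $L^{19}$ \emph{sweepers}. These are called \emph{pairs}, and each has two vertices, a \emph{head} and a \emph{trigger}.
\end{enumerate}
There are at most $6TL^{19}=6T^{115}$ vertices. The \emph{threshold} of a pair, and of each of its vertices, is $\beta$ for a shield and $\delta$ for a sweeper.

Each of the following potential edges is included independently:
\begin{enumerate}
\item[(E1)] $\{h,h',v\}$, where $h\ne h'$ are guards of the same stage $t$, and $v$ is a head of stage at least $t+1$ or a trigger of stage at least $t+2$. The probability is $T/L^4$ if $v$ is in a shield, and $T/L^{12}$ if $v$ is in a sweeper.
\item[(E2)] $B\cup\{z\}$, where $B$ is any shield and $z$ is any single. The probability is $T/L$.
\item[(E3)] $B\cup\{z\}$, where $B$ is a sweeper of stage $t$, and $z$ is either a single of stage $t-1$ or $t$, or a shield head of stage $t$. The probability is $T/L^4$.
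\end{enumerate}
The \emph{parts} of an edge are its three singletons in (E1), and the sets $B$ and $\{z\}$ in (E2) and (E3).

The input is obtained by erasing the triggers of stage $1$ from the vertex set and from all edges. Equivalently, we keep them and start the algorithm with $I_1$ equal to the set of these triggers. We use the second description.

Next, we use the labels of rounds $1,\ldots,T$ to single out the parts which might enter $I$ too soon. We call them \emph{suspect}.
\begin{itemize}
\item A single is suspect if its label is at most $\alpha$ in some round.
\item A head or trigger of stage $t$ is suspect if its label is at most its threshold in some round before $t$. A shield head of stage $t$ is also suspect if its label in round $t$ is at most $\gamma$.
\item A pair is suspect if each of its two vertices has label at most its threshold in some round. A shield of stage $t$ is also suspect if its head has label at most $\gamma$ in round $t$.
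\end{itemize}
A single is \emph{ready} if it is not suspect. A pair of stage $t$ is \emph{ready} if its head is not suspect and, when $t>1$, its trigger precedes its head in round $t-1$.

For each round $t$, the table below lists \emph{targets} and the \emph{candidates} which may hold them back. All candidates consist of ready objects of stage $t$, and all labels refer to round $t$. Each of the first two lines describes two families, one for $\theta=\beta$ and one for $\theta=\delta$, with targets of threshold $\theta$. The last column gives the expected number $\mu$ of candidates, up to constant factors.

\begin{center}
\begin{tabular}{c|p{4.3cm}|p{4cm}|c}
 & Targets $X$ & Candidates $Y$ & $\mu$\\ \hline
1 & heads of stages $\ge t+1$, triggers of stages $\ge t+2$ & sets of two guards, both with label $\le\theta$ & $L^4,\ L^{12}$\\ \hline
2 & all shields, sweepers of stage $t+1$ & anchors with label $\le\theta$ & $L^2,\ L^6$\\ \hline
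3 & singles of stages $>t$ & shields with head label $\le\alpha$ & $L$\\ \hline
4 & singles and shield heads of stage $t$ & sweepers with head label $\le\gamma$ & $L^4$
\end{tabular}
\end{center}

The values of $\mu$ hold because an object which meets the label condition is ready with probability at least $1/2-o(1)$. We regard targets and candidates as vertex sets. In each family, $X$ and $Y$ are disjoint, and $X\cup Y$ is a potential edge whose probability $p$ satisfies $p\mu=\Omega(T)$.

An edge \emph{spoils} a candidate $Y$ if it meets $Y$ and all its parts disjoint from $Y$ are suspect. A \emph{witness} for a target $X$ is a candidate $Y$ of its family such that $X\cup Y$ is an edge and no other edge spoils $Y$.

\paragraph{Analysis.}
We first show that witnesses exist, and then that they force a long execution.

\begin{lemma}\label{lem:witness}
With probability $1-O(1/T)$ over the edges and the labels, every target of every round $t\le T$ has a witness.
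\end{lemma}

\begin{proof}
In any one stage, the expected numbers of suspect objects are at most:
\[
\begin{array}{ll}
\text{singles:} & 2L^{14}\cdot T\alpha=2T,\\
\text{vertices of shields:} & 2L^{15}\cdot T\beta=2TL^3,\\
\text{vertices of sweepers:} & 2L^{19}\cdot T\delta=2TL^{11},\\
\text{shields:} & L^{15}(\gamma+T^2\beta^2)\le2,\\
\text{sweepers:} & L^{19}\cdot T^2\delta^2=T^2L^3.
\end{array}
\]
Condition on a set $Y$ being a candidate, an event which involves only the labels of $Y$. A potential edge meeting $Y$ spoils it when the edge is present and its parts disjoint from $Y$ are suspect. These events are independent of each other and of the conditioning. We sum the products of their probabilities.

Suppose that $Y$ consists of singles. Edges of type (E2) contribute $O(T\cdot T/L)$, and edges of type (E3) contribute $O(T^2L^3\cdot T/L^4)$. For two fixed guards $h,h'$, the expected number of edges $\{h,h',v\}$ with $v$ suspect is at most
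\[
T\Bigl(2TL^3\cdot\frac T{L^4}+2TL^{11}\cdot\frac T{L^{12}}\Bigr)=\frac{4T^3}{L}.
\]
In a spoiling edge of type (E1), one guard is in $Y$, and the other is in $Y$ or is a suspect guard of the same stage. These edges thus contribute $O(T^4/L)$.

Suppose that $Y$ is a pair. A spoiling edge of type (E1) needs two suspect guards of a common stage, so these edges contribute $O(T\cdot T^2\cdot T/L^4)$. If $Y$ is a shield, type (E2) contributes $O(T^2\cdot T/L)$ and type (E3) contributes $O(T^2L^3\cdot T/L^4)$. If $Y$ is a sweeper, type (E3) contributes $O(TL^3\cdot T/L^4)$.

In all cases, $Y$ is spoiled with probability $O(T^4/L)=O(T^{-2})$. By Markov's inequality, a given family has more than $\mu/10$ spoiled candidates with probability $O(T^{-2})$. The number of candidates, or of eligible guards in line~1, is binomial with mean $\Omega(L)$. By Chebyshev's inequality, the family has fewer than $\mu/5$ candidates with probability $O(1/L)$. There are $6T$ families. So, with probability $1-O(1/T)$, each has at least $\mu/10$ unspoiled candidates.

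Now fix a family and one of its targets $X$. Reveal all labels, and all potential edges other than the sets $X\cup Y$ with $Y$ a candidate of this family. Call $Y$ \emph{usable} if no revealed edge spoils it. Every unspoiled candidate is usable. An edge $X\cup Y'$ for another candidate $Y'$ cannot spoil $Y$: either it misses $Y$, or we are in line~1 and it has a ready guard outside $Y$. Hence a usable $Y$ is a witness whenever $X\cup Y$ is present.

The probability that at least $\mu/10$ candidates are usable and $X$ has no witness is therefore at most $e^{-p\mu/10}=e^{-\Omega(T)}$. A union bound over the polynomially many rounds and targets completes the proof.
\end{proof}

\begin{lemma}\label{lem:run}
Suppose that all targets have witnesses. Then every round $t\le T$ selects a vertex, and satisfies the following, where labels refer to round $t$.
\begin{enumerate}
\item[(i)] A target in line 1 is selected only if its label is at most its threshold.
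\item[(ii)] If a target $B$ in line 2 lies inside $I_{t+1}$, then all vertices of $B\setminus I_t$ have labels at most its threshold.
\item[(iii)] A target in line 3 is selected only if its label is at most $\alpha$.
\item[(iv)] A target in line 4 which lies outside $I_t$ and has label above $\gamma$ is dead after the round.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i)--(iv) for all rounds before $t$. We first derive three facts.
\begin{enumerate}
\item[(F1)] Every single in $I_t$ is suspect. A single of stage $s<t$ which is not suspect is dead from the end of round $s$ on.
\item[(F2)] A vertex in $I_t$ is suspect if it is a shield head, a sweeper head of stage at least $t$, or a trigger of stage greater than $t$.
\item[(F3)] A pair inside $I_t$ is suspect if it is a shield, or a sweeper of stage at least $t$.
\end{enumerate}
Fact (F1) follows from (iii) and (iv), and (F2) follows from (i) and (iv). For (F3), let the pair belong to stage $s$, and let $u<t$ be the round in which it became a subset of $I$. If $u<s$, then both its vertices were selected with labels at most the threshold, by (i) for rounds up to $s-2$ and by (ii) for round $s-1$. If $u\ge s$, the pair is a shield. If its head is outside $I_s$, then by (iv) the head has label at most $\gamma$ in round $s$. Otherwise, the head was selected with label at most $\beta$ by (i), and the trigger was selected in round $u$ with label at most $\beta$ by (ii). In each case the pair is suspect.

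Let $X\not\subseteq I_t$ be a target of round $t$, with witness $Y$. We make two observations.

\emph{The set $I_t\cup Y$ is independent.} An edge inside it must meet $Y$ and differ from $X\cup Y$. Its parts disjoint from $Y$ lie in $I_t$. Since $Y$ belongs to stage $t$, the list (E1)--(E3) shows that each such part is a single, a shield head, a head or trigger of a stage after $t$, a shield, or a sweeper of stage $t$ or $t+1$. By (F1)--(F3), all these parts are suspect. The edge would spoil $Y$, a contradiction.

\emph{If $Y$ is a pair, then $Y\setminus I_t$ consists of its head.} The head is not suspect, so it is outside $I_t$ by (F2). If $t=1$, the trigger is in $I_1$. Otherwise, suppose the trigger is outside $I_{t-1}$, and consider an edge containing it. An edge of type (E2) or (E3) also contains the head, which follows the trigger in round $t-1$. An edge of type (E1) does not spoil $Y$, so one of its guards is not suspect. This guard has stage at most $t-2$, so by (F1) it is dead before round $t-1$. By Progress, the trigger is selected in round $t-1$.

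We can now prove the four statements for round $t$. For (i) and (iii), the observations show that $I_t\cup Y$ is independent and that all labels in $Y\setminus I_t$ are at most the stated bound. Blocking, with $U=Y$, gives both.

For (ii), let $X=B\subseteq I_{t+1}$ and $Y=\{h\}$. Suppose that the last vertex $v$ of $B\setminus I_t$ has label above the threshold, and let $U=(B\setminus\{v\})\cup\{h\}$. Since $I_{t+1}$ is independent, an edge inside $I_t\cup U$ must contain $h$. As $h$ is an anchor, this edge is $B'\cup\{h\}$ for a pair $B'$. It avoids $v$, so $B'\neq B$ and $B'\subseteq I_t$. This contradicts the independence of $I_t\cup Y$. Hence $I_t\cup U$ is independent, and Blocking shows that $v$ is not selected, contrary to $B\subseteq I_{t+1}$.

For (iv), let $X=\{v\}$ with $\ell_t(v)>\gamma$, and let $w$ be the head of the sweeper $Y$. We have $\ell_t(w)\le\gamma$, so $v$ follows $w$ in the edge $X\cup Y$. Every other edge containing $w$ has a part which is disjoint from $Y$ and not suspect. If this part is a single of an earlier stage, it is dead by (F1). Otherwise it is a single or a shield head of stage $t$. Then it has label above $\gamma$, and lies outside $I_t$ by (F1) and (F2). By Progress, $w$ is selected. Thus $Y\subseteq I_{t+1}$, and $v$ is dead.

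Finally, a ready anchor of stage $t$ exists, since shields have witnesses. It satisfies the hypothesis of (iv), so round $t$ selects a sweeper head.
\end{proof}

\begin{theorem}\label{thm:three}
For every sufficiently large $T$, there is a hypergraph of rank three with $n\le6T^{115}$ vertices on which, with probability $1-O(1/T)$, the permutation algorithm takes at least $T=\Omega(n^{1/115})$ rounds.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:witness} and~\ref{lem:run}, the algorithm takes fewer than $T$ rounds with probability $O(1/T)$ over the edges and the labels. The two are independent, so some fixed choice of edges satisfies the same bound over the labels alone.
\end{proof}

\paragraph{Discussion.}
These hypergraphs have at most $n^3$ edges, so the number of rounds is polynomial in the input size. Rank three is the smallest for which this is possible, by Luby's bound for graphs~\cite{Luby}. We chose the parameters to keep the estimates short, and did not optimize the exponent $1/115$.

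\section{Conclusion}

The permutation algorithm of Beame and Luby can take polynomially many rounds at every rank above two, and its worst-case exponent tends to $1/2$ as the rank grows. These are lower bounds for one algorithm and do not imply hardness of hypergraph MIS: the marking algorithm solves the same instances in polylogarithmic time. It remains to determine the exponent for each fixed rank, starting with rank three.

\end{document}
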